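\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bbr}{\mathbb R}
\newcommand{\bbt}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\re}{Re}

\title[Splay states in the Sepulchre--Paley--Leonard model]{On splay states and symmetric formations in the Sepulchre--Paley--Leonard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the steering law of Sepulchre, Paley, and Leonard (2007) brings any number $N$ of unit-speed vehicles to an evenly spaced circular formation from Lebesgue almost every initial condition. For the underlying phase model, the basin of the splay states is exactly the set of configurations with distinct phases. The proof rests on a sum-of-squares identity, which shows that the discriminant of the phases increases along the phase flow. We then treat the laws designed to produce $M$ equal, evenly spaced clusters. Here the answer depends on the gain $\gamma$ of the attractive harmonic: almost global convergence holds for $\gamma\le c/N$, with at most finitely many exceptional values, and fails for $\gamma>C/N$, where $c$ and $C$ do not depend on $N$.
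\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{splay state} is a collective motion in which identical oscillators share one frequency while their phases are spread evenly around the circle. Such states, and the cluster states that lie between them and full synchrony, occur in Josephson junction arrays \cite{SM93} and in general populations of globally coupled oscillators \cite{Oku93}. In engineering they are often the goal. For example, mobile sensors that patrol a closed track sample it efficiently when they are evenly spaced \cite{LPL07}.

Sepulchre, Paley, and Leonard \cite{PLS05,SPL07} constructed a now standard family of feedback laws for this task. They proved that the desired formations are locally stable, and left open whether other formations can capture the vehicles. We answer this question here.

We first describe the model. Fix integers $N\ge2$ and $M\ge1$ and real \emph{gains} $K_1,\dots,K_M$. Write $[N]\coloneqq\{1,\dots,N\}$ and $\bbt\coloneqq\bbr/2\pi\mathbb Z$. For $\Theta=(\theta_1,\dots,\theta_N)\in\bbt^N$, the \emph{moments} and the \emph{phase potential} are
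\begin{equation}\label{eq:U}
S_m\coloneqq\sum_{j=1}^N e^{\ii m\theta_j},\qquad U(\Theta)\coloneqq\frac1{2N}\sum_{m=1}^M\frac{K_m}{m^2}|S_m|^2.
\end{equation}
The \emph{phase model} is the gradient flow
\begin{equation}\label{phase}
\dot\theta_k=-\partial_kU=\frac1N\sum_{j=1}^N\sum_{m=1}^M\frac{K_m}{m}\sin m(\theta_k-\theta_j),\qquad k\in[N].
\end{equation}
In the \emph{steering model}, vehicle $k$ has position $r_k\in\mathbb C$ and heading $\theta_k$. Given $\omega\ne0$ and $\kappa>0$, put $c_k\coloneqq e^{\ii\theta_k}-\ii\omega r_k$ and $c_{\rm av}\coloneqq\frac1N\sum_jc_j$. With $\langle z,w\rangle\coloneqq\re(\bar zw)$, the equations are
\begin{equation}\label{steer}
\dot r_k=e^{\ii\theta_k},\qquad
\dot\theta_k=\omega-\kappa\langle c_k-c_{\rm av},\ii e^{\ii\theta_k}\rangle-\partial_kU,\qquad k\in[N].
\end{equation}
The point $\ii c_k/\omega$ is the center of the circle that vehicle $k$ would follow at turning rate $\omega$. The term with $\kappa$ draws these centers together, and $U$ arranges the vehicles along the common circle.

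\begin{definition}\,
\begin{enumerate}[(a)]
\item If $q$ divides $N$, a \emph{$(q,N)$-pattern} is a configuration with $N/q$ phases at each vertex of a regular $q$-gon. A \emph{splay state} is an $(N,N)$-pattern.
\item A solution of \eqref{phase} has \emph{limiting phases} $\Psi\in\bbt^N$ if $\Theta(t)\to\Psi$. A solution of \eqref{steer} has \emph{limiting phases} $\Psi$ if $\theta_k(t)-\omega t\to\psi_k$ for every $k$ and all the centers $\ii c_k/\omega$ converge to one point.
\end{enumerate}
\end{definition}

Two choices of gains are made in \cite{SPL07}. A \emph{splay potential} has $M=\lfloor N/2\rfloor$ and positive gains. A \emph{pattern potential} has $M\mid N$ and $K_1,\dots,K_{M-1}>0>K_M$. The known results can be summarized as follows.

\begin{theorem}[{\cite{SPL07}}]\label{thm:known}
The global minimizers of a splay potential are the splay states, and those of a pattern potential are the $(M,N)$-patterns. The corresponding circular formations are locally exponentially stable for \eqref{steer}, modulo rigid motions. Every solution approaches the set of circular formations whose phases form a critical point of $U$.
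\end{theorem}

As its authors point out, this does not rule out convergence to other critical points. Their simulations, with equal positive gains, suggested large basins of attraction. Our main theorem shows that the splay basin has full measure. It applies whenever
\begin{equation}\label{eq:gains}
K_1\ge\frac{K_2}2\ge\dots\ge\frac{K_M}M>0,
\end{equation}
and in particular to equal gains.

\begin{theorem}\label{thm:splay}
Let $N\ge2$ and $M=\lfloor N/2\rfloor$, and assume \eqref{eq:gains}.
\begin{enumerate}[(a)]
\item A solution of \eqref{phase} converges to a splay state if and only if its initial phases are distinct in $\bbt$.
\item For every $\omega\ne0$ and $\kappa>0$, and Lebesgue almost every initial condition, the limiting phases of the solution of \eqref{steer} exist and form a splay state.
\end{enumerate}
In both cases the convergence is exponential.
\end{theorem}

For the phase model we can also bound the measure of the initial data that are still far from the minimum at a given time.

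\begin{theorem}\label{thm:quant}
Let $1\le M\le N/2$ and assume \eqref{eq:gains}. If $\Theta(0)$ is uniformly distributed on $\bbt^N$, then the solution of \eqref{phase} satisfies
\[
\mathbb P\{U(\Theta(t))\ge\varepsilon\}\le\sqrt{\pi N}\,\exp\left(-\frac{\varepsilon t}{8+2\log N}\right),\qquad \varepsilon,t>0.
\]
\end{theorem}

For clustered patterns, the sign conditions of Theorem \ref{thm:known} are not enough. The attractive gain has to be of order at most $1/N$.

\begin{theorem}\label{thm:pattern}
Fix $M\ge2$ and $K_1\ge K_2/2\ge\dots\ge K_{M-1}/(M-1)>0$. There is $c_0>0$, depending only on these data, such that the following hold for every multiple $N\ge2M$ of $M$ and all $\omega\neq0$, $\kappa>0$. Write $K_M=-\gamma$ with $\gamma>0$.
\begin{enumerate}[(a)]
\item If $\gamma\le c_0/N$, the $(M,N)$-patterns are the only local minimizers of $U$.
\item For all but finitely many $\gamma\in(0,c_0/N]$, almost every solution of \eqref{phase}, and almost every solution of \eqref{steer}, has an $(M,N)$-pattern as its limiting phases. The convergence is exponential.
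\item If $\gamma>\frac{4M^2}{N}\sum_{m<M}K_m/m^2$, then $U$ has a local minimizer that is not an $(M,N)$-pattern. In both models, a nonempty open set of initial conditions has limiting phases that are not an $(M,N)$-pattern.
\end{enumerate}
\end{theorem}

\begin{remark}
By (c), no fixed choice of gains produces $M$ equal clusters almost globally for all fleet sizes. Theorem \ref{thm:pattern} determines the order in $N$ of the admissible gain, but not the sharp constant. We also do not know whether the exceptional values in (b) occur. In any case, (b) applies to all sufficiently small $\gamma>0$.
\end{remark}

\medskip
\noindent{\bf Roadmap.} Section \ref{sec:gallery} states the intermediate results, and Section \ref{sec:history} discusses related work and open questions. In Section \ref{sec:disc} we prove the discriminant inequality and deduce Theorems \ref{thm:splay} and \ref{thm:quant}. Section \ref{sec:equilibria} analyzes the critical points of pattern potentials and proves Theorem \ref{thm:pattern}(a) and (c). Section \ref{sec:dyn} contains the convergence arguments and the proof of Theorem \ref{thm:pattern}(b).

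\section{Gallery of results}\label{sec:gallery}

To each configuration $\Theta$ we attach its \emph{mean field}
\begin{equation}\label{eq:Phi}
\Phi(x)\coloneqq\frac1N\sum_{m=1}^M\frac{K_m}{m^2}\re\big(\bar S_me^{\ii mx}\big),
\end{equation}
a real trigonometric polynomial with mean zero and degree at most $M$. Differentiating \eqref{eq:U} gives
\begin{equation}\label{eq:hess}
\partial_kU=\Phi'(\theta_k),\qquad
D^2U[\xi,\xi]=\sum_{j}\Phi''(\theta_j)\xi_j^2+\frac1N\sum_{m=1}^MK_m\Big|\sum_j\xi_je^{\ii m\theta_j}\Big|^2.
\end{equation}
In particular, with $\mathbf e_j$ the coordinate vectors,
\begin{equation}\label{eq:split}
D^2U[\mathbf e_j-\mathbf e_k,\mathbf e_j-\mathbf e_k]=2\Phi''(\theta_j)\qquad\text{if }\theta_j=\theta_k,\ j\ne k.
\end{equation}
A \emph{strict saddle} is a critical point at which $D^2U$ has a negative eigenvalue.

\subsection{The discriminant increases along the phase flow}
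For distinct phases, let
\[
H(\Theta)\coloneqq\sum_{j<k}\log|e^{\ii\theta_j}-e^{\ii\theta_k}|^2.
\]
Since $\partial_jH=\sum_{k\ne j}\cot\frac{\theta_j-\theta_k}2$, the product $\nabla H\cdot\nabla U$ equals
\begin{equation}\label{eq:CU}
\cC U\coloneqq\sum_{j<k}\big(\Phi'(\theta_j)-\Phi'(\theta_k)\big)\cot\frac{\theta_j-\theta_k}2.
\end{equation}
This function extends continuously to $\bbt^N$, a term with $\theta_j=\theta_k$ taking the value $2\Phi''(\theta_j)$. Hence
\begin{equation}\label{eq:CUcrit}
\cC U=2\sum_{j<k:\ \theta_j=\theta_k}\Phi''(\theta_j)\qquad\text{at every critical point of }U.
\end{equation}

\begin{theorem}\label{thm:disc}
Let $1\le M\le N/2$ and assume \eqref{eq:gains}. Then $\cC U\le-\lambda U$ on $\bbt^N$, where $\lambda=N/(4+\log N)$. If $M<N/2$, one may take $\lambda=N/3$.
\end{theorem}

Combining this with \eqref{eq:CUcrit} and \eqref{eq:split} gives the following at once.

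\begin{corollary}\label{cor:saddle}
Under the same assumptions, every critical point with $U>0$ is a strict saddle.
\end{corollary}

\subsection{Convergence of all solutions}
The next proposition connects the critical points of $U$ with the dynamics of both models.

\begin{proposition}\label{prop:conv}
For arbitrary real gains, the following hold for both \eqref{phase} and \eqref{steer}.
\begin{enumerate}[(a)]
\item Every solution has limiting phases $\Psi$. They form a critical point of $U$, and $\int_0^\infty|\nabla U|\,dt<\infty$.
\item The initial conditions for which $\Psi$ is a strict saddle form a null set.
\item If $D^2U(\Psi)$ is positive definite on $\{\sum_j\xi_j=0\}$, the convergence is exponential.
\end{enumerate}
\end{proposition}

\subsection{Critical points of pattern potentials}
Let
\[
\cB\coloneqq\{\Theta\in\bbt^N:S_1=\dots=S_M=0\}.
\]
Every point of $\cB$ is critical, with $\Phi\equiv0$ and $U=0$.

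\begin{theorem}\label{thm:landscape}
In the setting of Theorem \ref{thm:pattern}, one can choose $c_0$ so that, for $\gamma\le c_0/N$, every critical point is an $(M,N)$-pattern, a strict saddle, or a point of $\cB$.
\end{theorem}

The third alternative is needed. Take $M=2$ and $N=6$, and put two phases at each vertex of an equilateral triangle. By \eqref{eq:hess}, the Hessian is $\frac{K_1-\gamma}{6}|\sum_j\xi_je^{\ii\theta_j}|^2$, which is nonnegative for $\gamma\le K_1$. Such points require a separate argument.

\begin{proposition}\label{prop:degenerate}
Let $2M\le N$, $K_1,\dots,K_{M-1}>0$, and $K_M=-\gamma$. For all but finitely many $\gamma>0$, the initial conditions with limiting phases in $\cB$ form a null set, in both models.
\end{proposition}

\section{Previous work and open questions}\label{sec:history}

\subsection{Balanced states and splay states}
The unit-speed particle framework is due to Justh and Krishnaprasad \cite{JK04}. When $M=1$, system \eqref{phase} is the Kuramoto model with identical frequencies, whose global dynamics is well understood \cite{WS94,DB14}. The case $M=1$ of Corollary \ref{cor:saddle} is in \cite{SPL07}. A single repulsive harmonic only enforces $S_1=0$, which for $N\ge4$ leaves a continuum of shapes. Higher harmonics were introduced in \cite{PLS05,SPL07} to isolate one shape, and the designs were adapted to limited communication in \cite{SPL08}. To our knowledge, the stability results for these multi-harmonic potentials with general $N$ have remained local.

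\begin{question}
Does Theorem \ref{thm:splay} hold for all positive gains, without the ordering \eqref{eq:gains}?
\end{question}

\subsection{Relation with the logarithmic gas}
The function $H$ is, up to sign and normalization, the energy of Dyson's circular gas \cite{Dys62}. Formula \eqref{eq:powersum} below, for the action of $\nabla H\cdot\nabla$ on power sums, is standard in the study of circular Dyson Brownian motion; see \cite{Web16}. What we add is that the resulting cubic expression becomes a sum of squares when truncated at any order up to $N/2$. This is exactly the number of harmonics in the splay potential.

In Section \ref{sec:equilibria} we bound the number of distinct phases by counting zeros and using Lagrange interpolation. This parallels the analysis of extrema of real power sums on Vandermonde varieties by Arnold \cite{Arn86} and Kostov \cite{Kos89}. The use of the Fej\'er kernel to control the atoms of a measure with small low moments is classical.

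\subsection{Almost everywhere convergence}
It is standard to combine the {\L}ojasiewicz inequality \cite{Loj84} with the center-stable manifold theorem \cite{Kel67,Shu87} to identify the limit of almost every solution; see \cite{Ryo26} for the Winfree model. System \eqref{steer} is not a gradient flow, so we first perturb its energy, as Haraux and Jendoubi \cite{HJ98} do for damped second-order systems. For Proposition \ref{prop:degenerate} we also use Thom stratifications \cite{KP94,Loi98}, and the exceptional values of $\gamma$ enter there.

\begin{question}
Does Theorem \ref{thm:pattern}(b) hold for every $\gamma\le c_0/N$? What is the optimal constant $c_0$?
\end{question}

\section{A discriminant argument}\label{sec:disc}

In this section we prove Theorem \ref{thm:disc}, and then Theorems \ref{thm:splay} and \ref{thm:quant}. We use Proposition \ref{prop:conv}, whose proof in subsection \ref{subsec:conv} is independent of this section.

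\subsection{A sum-of-squares identity}
For $\ell\ge1$ set
\[
W_\ell\coloneqq\sum_{m=1}^\ell\frac{|S_m|^2}m,\qquad f_\ell(x)\coloneqq\sum_{m=1}^\ell\bar S_me^{\ii mx}.
\]

\begin{lemma}\label{lem:sos}
At every configuration with distinct phases,
\[
-\nabla H\cdot\nabla W_\ell=Q_\ell\coloneqq\sum_{m=1}^\ell(N-2m)|S_m|^2+\sum_{j=1}^N|f_\ell(\theta_j)|^2.
\]
\end{lemma}
\begin{proof}
Put $z_j=e^{\ii\theta_j}$, so that $\cot\frac{\theta_j-\theta_k}2=\ii\frac{z_j+z_k}{z_j-z_k}$. Then
\begin{equation}\label{eq:powersum}
\begin{aligned}
\nabla H\cdot\nabla S_m&=-m\sum_{j<k}(z_j+z_k)\frac{z_j^m-z_k^m}{z_j-z_k}
=-m\sum_{j<k}\Big(z_j^m+z_k^m+2\sum_{l=1}^{m-1}z_j^lz_k^{m-l}\Big)\\
&=-m\Big((N-m)S_m+\sum_{l=1}^{m-1}S_lS_{m-l}\Big).
\end{aligned}
\end{equation}
Therefore
\[
-\nabla H\cdot\nabla W_\ell=2\sum_{m=1}^\ell(N-m)|S_m|^2+2\re\sum_{1\le l<m\le\ell}\bar S_mS_lS_{m-l}.
\]
The same cubic term appears when we expand the squares, using $S_0=N$ and $S_{-m}=\bar S_m$:
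\[
\sum_j|f_\ell(\theta_j)|^2=\sum_{l,m=1}^\ell\bar S_mS_lS_{m-l}=N\sum_{m=1}^\ell|S_m|^2+2\re\sum_{1\le l<m\le\ell}\bar S_mS_lS_{m-l}.
\]
Subtracting the two identities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Let $\ell\le N/2$, so that all terms of $Q_\ell$ are nonnegative. For $1\le m\le(N-1)/2$ we have $m(N-2m)\ge N/3$, by concavity in $m$ and inspection of the endpoints. Hence
\[
\sum_{m\le\ell,\ m<N/2}\frac{|S_m|^2}m\le\frac3NQ_\ell.
\]
If $\ell=N/2$, one term remains. We have $|S_\ell|\le\frac1N\sum_j|f_\ell(\theta_j)|+\sum_{m<\ell}|S_m|$, so the Cauchy--Schwarz inequality gives
\[
\frac{|S_\ell|^2}{\ell}\le\frac1\ell\Big(\frac1N+\sum_{m<\ell}\frac1{N-2m}\Big)Q_\ell=\frac{Q_\ell}N\sum_{k=1}^\ell\frac1k\le\frac{1+\log N}NQ_\ell.
\]
Thus $Q_\ell\ge\lambda W_\ell$ for all $\ell\le M$, with $\lambda$ as in the statement.

Put $\alpha_m=K_m/m$ and $\alpha_{M+1}=0$. Summation by parts gives
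\[
U=\frac1{2N}\sum_{\ell=1}^M(\alpha_\ell-\alpha_{\ell+1})W_\ell,
\]
and the coefficients are nonnegative by \eqref{eq:gains}. Lemma \ref{lem:sos} now yields $\cC U\le-\lambda U$ for distinct phases. The general case follows by continuity.
\end{proof}

\subsection{Convergence to the splay state}
Assume \eqref{eq:gains} and $M\le N/2$. By uniqueness, two phases of a solution of \eqref{phase} coincide either always or never. If the phases are distinct, then $\dot H=-\cC U\ge\lambda U\ge0$. Also $U$ is nonincreasing, and $H\le N\log N$ by Hadamard's inequality for the Vandermonde determinant. Consequently
\begin{equation}\label{eq:decay}
\lambda t\,U(\Theta(t))\le N\log N-H(\Theta(0)),\qquad H(\Theta(t))\ge H(\Theta(0)).
\end{equation}
In particular, the limit lies in $\cB$ and has distinct phases.

\begin{proof}[Proof of Theorem \ref{thm:splay}]
Let $M=\lfloor N/2\rfloor$, and let $E_m$ be the elementary symmetric polynomials in the $z_j$. On $\cB$, Newton's identities give $E_1=\dots=E_M=0$. Since $|z_j|=1$, we have $E_{N-m}=E_N\bar E_m$, so $E_1=\dots=E_{N-1}=0$. Thus $\cB$ is the set of splay states. Part (a) follows from \eqref{eq:decay} and the persistence of coincidences. Part (b) follows from Corollary \ref{cor:saddle} and Proposition \ref{prop:conv}(a),(b).

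At a splay state $\Phi\equiv0$. By \eqref{eq:hess} and discrete Fourier inversion, the Hessian is nonnegative and vanishes only on constant vectors. So Proposition \ref{prop:conv}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Dyson's integral \cite{Dys62,FW08} states that $\mathbb E\,e^{sH}=\Gamma(1+Ns)/\Gamma(1+s)^N$ for $s>-1/N$. At $s=-1/(2N)$ this is at most $\sqrt\pi$. By \eqref{eq:decay} and Markov's inequality,
\[
\mathbb P\{U(\Theta(t))\ge\varepsilon\}\le\mathbb P\{H(\Theta(0))\le N\log N-\lambda\varepsilon t\}\le\sqrt{\pi N}\,e^{-\lambda\varepsilon t/(2N)}.\qedhere
\]
\end{proof}

\section{On the equilibria of the pattern potentials}\label{sec:equilibria}

In this section $K_M=-\gamma<0$. Constants $c,C>0$ depend only on $M,K_1,\dots,K_{M-1}$, and may change from line to line.

\subsection{An interpolation lemma}
\begin{lemma}\label{lem:lagrange}
Let $T\not\equiv0$ be a real trigonometric polynomial of degree at most $M$ with $2M$ distinct zeros $x_\nu\in\bbt$. Then these zeros are simple, and $\sum_\nu e^{\ii mx_\nu}/T'(x_\nu)$ is zero for $0\le m<M$ and nonzero for $m=M$.
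\end{lemma}
\begin{proof}
Write $T(x)=z^{-M}P(z)$ with $z=e^{\ii x}$. The polynomial $P$ has degree $2M$ and simple roots $z_\nu=e^{\ii x_\nu}$, and the sum equals $-\ii\sum_\nu z_\nu^{m+M-1}/P'(z_\nu)$. By Lagrange interpolation, this is a nonzero constant times the coefficient of $z^{2M-1}$ in $z^{m+M-1}$.
\end{proof}

\begin{corollary}\label{cor:Bsaddle}
If $N\ge2M$, every point of $\cB$ with distinct phases is a strict saddle.
\end{corollary}
\begin{proof}
Let $T(x)=\prod_{j\le2M}\sin\frac{x-\theta_j}2$. Take $\xi_j=1/T'(\theta_j)$ for $j\le2M$ and $\xi_j=0$ otherwise. In \eqref{eq:hess} only the term with $m=M$ survives, and it is negative.
\end{proof}

\subsection{Critical points with nonnegative Hessian}
\begin{proof}[Proof of Theorem \ref{thm:landscape}]
Let $\Theta\notin\cB$ be a critical point with $D^2U\ge0$, and put $L=N/M\ge2$. We show that $\Theta$ is an $(M,N)$-pattern.

Let $x_1,\dots,x_n$ be the distinct phases and $w_1,\dots,w_n$ their multiplicities. Then $\Phi'\not\equiv0$ and $\Phi'(x_\nu)=0$. By \eqref{eq:split}, $\Phi''(x_\nu)\ge0$ whenever $w_\nu\ge2$. Together with Rolle's theorem, this shows that
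\begin{equation}\label{eq:rolle}
\text{for $j\ne k$, any closed arc containing $\theta_j$ and $\theta_k$ contains a point where }\Phi''\ge0.
\end{equation}

\smallskip\noindent\emph{Step 1: some multiplicity is at least $L$.}
The polynomial $\Phi'$ has at most $2M$ zeros, counted with order. Suppose $n=2M$, and set $\xi_j=1/(w_\nu\Phi''(x_\nu))$ when $\theta_j=x_\nu$. Lemma \ref{lem:lagrange} with $T=\Phi'$ and \eqref{eq:hess} give
\[
D^2U[\xi,\xi]<\sum_\nu\frac1{w_\nu\Phi''(x_\nu)}=\sum_\nu\Big(\frac1{w_\nu}-1\Big)\frac1{\Phi''(x_\nu)}\le0,
\]
a contradiction. So $n\le2M-1$.

Among the $x_\nu$ with $w_\nu\ge2$, suppose that $p$ have $\Phi''>0$ and $p'$ have $\Phi''=0$. The periodic function $\Phi'$ changes sign from positive to negative at least $p$ times. Each such zero either is not one of these $p+p'$ points or has order at least three. Hence $p+2p'+p\le2M$, that is, $p+p'\le M$. If all multiplicities were at most $L-1$, we would get
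\[
N\le n+(p+p')(L-2)\le2M-1+M(L-2)=N-1,
\]
which is impossible.

\smallskip\noindent\emph{Step 2: the low moments control the distance to a regular polygon.}
Let $\sigma=\max_{1\le m<M}|S_m|$, and consider the Fej\'er kernel
\[
F(x)=\frac{\sin^2(Mx/2)}{M^2\sin^2(x/2)}=\frac1M\sum_{|m|<M}\Big(1-\frac{|m|}M\Big)e^{\ii mx}.
\]
Its Fourier expansion gives
\begin{equation}\label{eq:fejer}
\Big|\sum_jF(\theta_j-x)-L\Big|\le\sigma\qquad\text{for all }x.
\end{equation}
Take for $x$ a phase of multiplicity at least $L$. Since $F(0)=1$, the remaining terms sum to at most $\sigma$. As $1-\cos Ms\le2M^2F(s)$, we obtain $N-|S_M|\le2M^2\sigma$.

Rotate the configuration so that $S_M\ge0$. Put $y_k=2\pi k/M$ for $k\in[M]$. Partition $[N]$ into groups $G_k$ so that $\theta_j=y_k+\zeta_j$ with $|\zeta_j|\le\pi/M$ for $j\in G_k$. Then
\begin{equation}\label{eq:zeta}
c|\zeta|^2\le N-S_M\le2M^2\sigma,
\end{equation}
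where $|\zeta|$ is the Euclidean norm. Since $F'$ vanishes at every $y_k$, we have $F(\theta_j-y_k)=\mathbf 1_{j\in G_k}+O(\zeta_j^2)$. So \eqref{eq:fejer} and \eqref{eq:zeta} yield
\begin{equation}\label{eq:groups}
\big||G_k|-L\big|\le C\sigma,\qquad k\in[M].
\end{equation}

\smallskip\noindent\emph{Step 3: a first bound on the low moments.}
By \eqref{eq:CUcrit}, $\cC U\ge0$. Theorem \ref{thm:disc} with $\lambda=N/3$ shows that the harmonics below $M$ contribute at most $-c\sigma^2$ to $\cC U$. By \eqref{eq:powersum} and $|S_m|\le N$, the top harmonic contributes at most $\gamma N^2$. Therefore
\[
\sigma\le C\sqrt\gamma\,N.
\]

\smallskip\noindent\emph{Step 4: an improved bound.}
Let $\delta=\gamma^{1/8}$. By \eqref{eq:zeta} and Step 3, at most $C\gamma^{1/4}N$ indices have $|\zeta_j|>\delta$. If $c_0$ is small, \eqref{eq:groups} then shows that each $G_k$ has more than $L/2$ indices with $|\zeta_j|\le\delta$, hence at least two. Write $\|\Phi\|$ for the supremum norm, which controls the derivatives of $\Phi$. From $\Phi'(\theta_j)=0$ and \eqref{eq:rolle} we get
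\[
|\Phi'(y_k)|\le C\delta\|\Phi\|,\qquad\Phi''(y_k)\ge-C\delta\|\Phi\|,\qquad k\in[M].
\]
By \eqref{eq:Phi}, $\sum_k\Phi''(y_k)=M\gamma S_M/N\le M\gamma$. It follows that $|\Phi''(y_k)|\le M\gamma+C\delta\|\Phi\|$ for all $k$.

The quantity $\max_k(|T'(y_k)|+|T''(y_k)|)$ is a norm on trigonometric polynomials $T$ with mean zero and degree at most $M$. Indeed, if it vanishes, then $T'$ is a multiple of $1-\cos Mx$ with mean zero. Hence $\|\Phi\|\le C\gamma+C\delta\|\Phi\|$, and for small $c_0$,
\begin{equation}\label{eq:Phismall}
\|\Phi\|\le C\gamma,\qquad\sigma\le CN\|\Phi\|\le Cc_0.
\end{equation}
Decreasing $c_0$ again, we conclude from \eqref{eq:zeta} and \eqref{eq:groups} that $|G_k|=L$ for all $k$, that $S_M\ge N/2$, and that $|\zeta|^2\le Cc_0$.

\smallskip\noindent\emph{Step 5: comparison with the pattern.}
Let $J=\sum_k\sum_{j\in G_k}(\Phi(\theta_j)-\Phi(y_k))$. Because the groups have equal size, \eqref{eq:Phi} and \eqref{eq:zeta} give
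\[
J=\frac1N\sum_{m<M}\frac{K_m}{m^2}|S_m|^2+\frac\gamma{NM^2}S_M(N-S_M)\ge c\gamma|\zeta|^2.
\]
Each index shares its group with another one, so \eqref{eq:rolle} and \eqref{eq:Phismall} give $\Phi''(\theta_j)\ge-C\gamma|\zeta|$. Taylor expansion at $\theta_j$, where $\Phi'$ vanishes, now yields
\[
J\le\sum_j\Big(-\frac12\Phi''(\theta_j)\zeta_j^2+C\gamma|\zeta_j|^3\Big)\le C\gamma|\zeta|^3.
\]
Since $|\zeta|^2\le Cc_0$, the two bounds force $\zeta=0$ when $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pattern}(a)]
By Theorem \ref{thm:landscape}, it remains to show that no point of $\cB$ is a local minimizer. Since $U=0$ on $\cB$, by Corollary \ref{cor:Bsaddle} it is enough to prove that points with distinct phases are dense in $\cB$.

Let $U^+$ be the potential \eqref{eq:U} with all $M$ gains equal to $1$. Start its gradient flow from distinct phases close to a given point of $\cB$. By \eqref{eq:decay}, the limit lies in $\cB$ and has distinct phases. By \eqref{eq:length} below, the length of the trajectory tends to zero with the initial value of $U^+$. This proves the density.
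\end{proof}

\subsection{Unequal clusters}
\begin{proof}[Proof of Theorem \ref{thm:pattern}(c)]
Let $\Theta^*$ be obtained from an $(M,N)$-pattern by moving one phase to another vertex of the polygon. There $|S_M|=N$ and $|S_m|\le2$ for $m<M$. Thus
\[
U(\Theta^*)\le U_{\min}+\frac2N\sum_{m<M}\frac{K_m}{m^2},\qquad U_{\min}\coloneqq-\frac{\gamma N}{2M^2}.
\]
Lift to $\bbr^N$, and let $\mathcal T$ be the tube of points $\Theta^*+s(1,\dots,1)+\xi$ with $s\in\bbr$, $\sum_j\xi_j=0$, and $|\xi|\le\pi/(2M)$. On $\mathcal T$,
\[
N^2-|S_M|^2=\sum_{j,k}\big(1-\cos M(\xi_j-\xi_k)\big)\ge\frac{4M^2N}{\pi^2}|\xi|^2.
\]
So $\mathcal T$ contains no $(M,N)$-pattern, and on its boundary $U\ge U_{\min}+\gamma/(2M^2)>U(\Theta^*)$. The minimum of $U$ over $\mathcal T$ is therefore attained in the interior.

Solutions of \eqref{phase} that start near $\Theta^*$ cannot leave $\mathcal T$. For \eqref{steer}, start in addition with nearly equal centers, and use the nonincreasing function $\cV\ge U$ from \eqref{eq:V}.
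\end{proof}

\section{Convergence arguments}\label{sec:dyn}

We use two classical results.
\begin{itemize}
\item \emph{The {\L}ojasiewicz inequality} \cite{Loj84}. Let $f$ be analytic on a real-analytic Riemannian manifold, and fix a compact set and a number $f_\infty$. There are $C$ and $\vartheta\in[\frac12,1)$ such that $|f-f_\infty|^\vartheta\le C|\nabla f|$ at all points of that set where $|f-f_\infty|$ is small enough.
\item \emph{The center-stable manifold theorem} \cite{Kel67}, \cite[Theorem III.7]{Shu87}. Every equilibrium of a smooth vector field has a neighborhood such that the forward orbits staying in it lie on a $C^1$ submanifold. This submanifold passes through the equilibrium, where its tangent space is the center-stable subspace.
\end{itemize}

\subsection{Proof of Proposition \ref{prop:conv}}\label{subsec:conv}
For \eqref{steer}, introduce
\[
\psi_k=\theta_k-\omega t,\qquad\eta_k=a_k+\ii b_k=e^{-\ii\theta_k}(c_k-c_{\rm av}).
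\]
From now on, $U$, $S_m$, and $\Phi$ are evaluated at $\psi=(\psi_1,\dots,\psi_N)$. The pair $X=(\psi,\eta)$ lies on the analytic manifold $\{\sum_ke^{\ii\psi_k}\eta_k=0\}$ and solves the autonomous system
\begin{equation}\label{eq:reduced}
\dot\psi_k=v_k\coloneqq-\kappa b_k-\Phi'(\psi_k),\qquad
\dot\eta_k=-\ii(\omega+v_k)\eta_k+\ii v_k-\frac{\ii}N\sum_jv_je^{\ii(\psi_j-\psi_k)}.
\end{equation}
The map from the initial condition of \eqref{steer} to $X(0)$ is a submersion, so it pulls null sets back to null sets. The constraint gives $\frac d{dt}\frac12|\eta|^2=b\cdot v$, and hence
\begin{equation}\label{eq:V}
\cV\coloneqq\frac\kappa2|\eta|^2+U\quad\text{satisfies}\quad\dot\cV=-|v|^2.
\end{equation}
This is the Lyapunov function of \cite{SPL07}. Its sublevel sets are compact.

\smallskip\noindent(a) Fix a sublevel set of $\cV$, and put $\fe=|v|+|\eta|$. On this set,
\[
\dot a=\omega b+O(|v|),\qquad\dot b=-\omega a+O(|v|),\qquad\dot v=\kappa\omega a+O(|v|).
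\]
Thus $Z\coloneqq\omega^{-1}a\cdot(b+2v/\kappa)$ satisfies $\dot Z=|\eta|^2+O(|v|\fe)$. For small $\epsilon>0$, the analytic function $\cW=\cV-\epsilon Z$ therefore obeys
\begin{equation}\label{eq:angle}
\dot\cW\le-c\,\fe^2,\qquad|\nabla\cW|+|\nabla U|+|\dot X|\le C\fe.
\end{equation}
The same inequalities hold for \eqref{phase}, with $X=\Theta$, $\cW=U$, and $\fe=|\nabla U|$.

Let $\cW_\infty$ be the limit of $\cW$ along the solution. Once $\cW-\cW_\infty$ is small, and as long as it is positive, the {\L}ojasiewicz inequality gives $-\frac d{dt}(\cW-\cW_\infty)^{1-\vartheta}\ge c\,\fe$. Hence
\begin{equation}\label{eq:length}
\int_t^\infty\fe\,ds\le C(\cW(t)-\cW_\infty)^{1-\vartheta}.
\end{equation}
So $X$ converges to a point where $\fe=0$. For \eqref{steer} we also have $|\dot c_k|=|v_k|$, so the centers converge. Their limits agree because $\eta\to0$.

\smallskip\noindent(b) We first check that a strict saddle $\Psi$ gives an equilibrium with an eigenvalue of positive real part. For \eqref{phase} this is clear. For \eqref{eq:reduced}, let $\cW_2$ be the quadratic part of $\cW$ at $(\Psi,0)$, as a function of the tangent vector $(\xi,\eta)$. Taking quadratic parts in \eqref{eq:angle} shows that, along the linearized flow,
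\[
\dot\cW_2\le-c\big(|\eta|^2+|D^2U(\Psi)\xi|^2\big)\le-c'|\cW_2|.
\]
We can start with $\eta=0$ and $\cW_2=\frac12D^2U[\xi,\xi]<0$. Then $|\cW_2|$ grows exponentially, which proves the claim.

Now cover the set of all linearly unstable equilibria by countably many neighborhoods from the center-stable manifold theorem. A solution converging to such an equilibrium lies, at some integer time, on one of countably many submanifolds of positive codimension. The flow maps are local diffeomorphisms, so the corresponding initial conditions form a null set.

\smallskip\noindent(c) By rotation invariance and nondegeneracy, $U-U(\Psi)\le C|\nabla U|^2$ near $\Psi$. Hence $\cW-\cW_\infty\le C\fe^2$ at late times. Exponential convergence follows from \eqref{eq:angle} and \eqref{eq:length}.\qed

\subsection{Square integrability of the moments}
In the rest of the paper $K_M=-\gamma$, and $|S|^2\coloneqq\sum_{m\le M}|S_m|^2$. Constants may now depend on all the parameters.

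\begin{lemma}\label{lem:thom}
In the setting of Proposition \ref{prop:degenerate}, for all but finitely many $\gamma>0$ we have $|S|^2\le C|\nabla U|$ in a neighborhood of $\cB$.
\end{lemma}
\begin{proof}
Regard $U$ as a polynomial function on the real algebraic manifold $\bbt^N\times\bbr$, with last coordinate $\gamma$. It vanishes on $\cB\times\bbr$. By the existence of semialgebraic stratifications satisfying Thom's condition $(a_f)$ \cite{KP94,Loi98}, the set $\cB\times\bbr$ is a finite union of semialgebraic $C^1$ manifolds $\Sigma$ with the following property. If $p\in\Sigma$ and $\tau\in T_p\Sigma$, then, in angular coordinates,
\[
dU_{p'}(\tau)=o(|dU_{p'}|)\qquad\text{as }p'\to p.
\]
By the semialgebraic Sard theorem, the coordinate $\gamma$ has finitely many critical values on each $\Sigma$. For any other $\gamma$, and any point of $\cB\times\{\gamma\}$, we may choose $\tau$ with last component $1$. Near that point,
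\[
|\partial_\gamma U|\le C|\nabla U|+o(1)\big(|\partial_\gamma U|+|\nabla U|\big),
\]
where $\nabla$ acts on the phases only. Hence $|S_M|^2\le C|\nabla U|$. The {\L}ojasiewicz inequality gives $|U|\le C|\nabla U|$, and the other moments are then controlled by \eqref{eq:U}. Compactness of $\cB$ completes the proof.
\end{proof}

Fix $\gamma$ as in the lemma. By \eqref{eq:powersum}, $|\cC U|\le C|S|^2$. So Proposition \ref{prop:conv}(a) shows that every solution with limiting phases in $\cB$ satisfies
\begin{equation}\label{eq:L2}
\int_0^\infty\big(|S|^2+|\cC U|\big)\,dt<\infty.
\end{equation}

\subsection{Proof of Proposition \ref{prop:degenerate}}
For \eqref{phase}, suppose the initial phases are distinct and the limit lies in $\cB$. By \eqref{eq:L2} and $\dot H=-\cC U$, the limiting phases are distinct. Corollary \ref{cor:Bsaddle} and Proposition \ref{prop:conv}(b) complete the proof in this case.

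In \eqref{steer} the headings can cross, so we study pairs of vehicles instead. Discard the null set of solutions that converge to linearly unstable equilibria. Consider a remaining solution of \eqref{eq:reduced} with limit $X^*=(\Psi,0)$, where $\Psi\in\cB$. By Corollary \ref{cor:Bsaddle}, at least one pair $j<k$ has equal limiting phases. Call such a pair \emph{merging}.

\smallskip\noindent\emph{Step 1: the equation for a merging pair.}
Let $\delta$ denote the difference between the components $j$ and $k$, with lifts chosen so that $\delta\psi\to0$. Put
\[
\chi=\delta\psi+\frac\kappa\omega\,\delta a,\qquad u=(\delta a,\delta b),\qquad y=(\chi,u),\qquad g_{jk}=\int_0^1\Phi''(\psi_k+s\,\delta\psi)\,ds.
\]
Then $\delta v=-\kappa\,\delta b-g_{jk}\,\delta\psi$. By \eqref{eq:reduced}, we have $\dot y=A(X)y$ for a matrix $A$ that is smooth near $X^*$. More precisely, with $h=|g_{jk}|+\fe$,
\begin{equation}\label{eq:pair}
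\dot\chi=-g_{jk}\chi+O\big(|g_{jk}||u|+\fe|y|\big),\qquad
\dot u=A_1u+O(h|y|),\qquad A_1=\begin{pmatrix}0&\omega\\-\omega&-\kappa\end{pmatrix}.
\end{equation}
In particular, $A(X^*)=0\oplus A_1$. We have $\fe\in L^1$ and $|g_{jk}|\le C|S|$, so $h\to0$, and $h\in L^2$ by \eqref{eq:L2}. The eigenvalues of $A_1$ have negative real part. Choose $\nu>0$ and an inner product norm $\|\cdot\|$ with $\|e^{tA_1}\|\le e^{-2\nu t}$ for $t\ge0$.

\smallskip\noindent\emph{Step 2: some pair merges exponentially fast.}
Wherever $\chi\ne0$ and $\varrho\coloneqq\|u\|/|\chi|\le1$, equation \eqref{eq:pair} gives $\dot\varrho\le-2\nu\varrho+Ch$ in the sense of upper right derivatives. So at late times the condition $\|u\|<|\chi|$ persists once it holds. There are two cases.
\begin{itemize}
\item[(i)] $|\chi|\le\|u\|$ for all large $t$. Then \eqref{eq:pair} gives $y=O(e^{-\nu t})$.
\item[(ii)] $\|u\|<|\chi|$ for all large $t$. Then $\varrho\in L^2$ by Young's convolution inequality, and
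\[
\frac d{dt}\log|\chi|=-g_{jk}+O(h\varrho+\fe).
\]
The error is integrable and $\chi\to0$, so $\int^tg_{jk}\,ds\to+\infty$.
\end{itemize}
In \eqref{eq:CU}, the pairs that are not merging contribute $O(|\nabla U|)$. Since $\cot(s/2)-2/s$ is bounded near $s=0$, we obtain
\[
\cC U=2\sum_{j<k\text{ merging}}g_{jk}+O(|\nabla U|).
\]
If every merging pair were in case (ii), this would contradict \eqref{eq:L2}. So some merging pair satisfies $y=O(e^{-\nu t})$.

\smallskip\noindent\emph{Step 3: exponential merging is exceptional.}
Fix that pair, and add to \eqref{eq:reduced} an independent variable $Y\in\bbr^3$ with
\[
\dot Y=\big(A(X)+\tfrac\nu2I\big)Y.
\]
At $(X^*,0)$, the extended system has exactly one eigenvalue with positive real part, namely $\nu/2$. Its center-stable manifold is a hypersurface tangent to $\{Y_1=0\}$. Since $d\chi\ne0$, the map $X\mapsto(X,y(X))$ is transverse to this hypersurface at $X^*$. The preimage is therefore a $C^1$ hypersurface near $X^*$.

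Take any solution that eventually stays in a small neighborhood of $X^*$ and has $y=O(e^{-\nu t})$. For large $T$, the pair $(X(t),e^{\nu(t-T)/2}y(t))$, $t\ge T$, solves the extended system and stays near $(X^*,0)$. So $X(T)$ lies on the hypersurface just found. For each pair $j<k$, countably many such neighborhoods cover the possible limits $X^*$. As in Proposition \ref{prop:conv}(b), the initial conditions in question form a null set.\qed

\begin{proof}[Proof of Theorem \ref{thm:pattern}(b)]
By Proposition \ref{prop:conv}(a) and Theorem \ref{thm:landscape}, the limiting phases are an $(M,N)$-pattern, a strict saddle, or a point of $\cB$. For all but finitely many $\gamma$, Propositions \ref{prop:conv}(b) and \ref{prop:degenerate} confine the last two cases to null sets. At a pattern, $\Phi''(\theta_j)=\gamma$ for all $j$, so \eqref{eq:hess} gives $D^2U[\xi,\xi]\ge\gamma|\xi|^2$ whenever $\sum_j\xi_j=0$. Proposition \ref{prop:conv}(c) gives the exponential rate.
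\end{proof}

\end{document}
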